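# Exact three-peak structure of the single-particle spectrum in a Bose-Fermi mixture with arbitrary mass and population imbalance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Fermi single-particle spectral weight (SW) of a resonant Bose-Fermi mixture without a $T$-matrix approximation. That approximation gives an atomic peak, a downward peak and a molecular peak, but the last two fade at large imbalance [K. Manabe, D. Inotani, and Y. Ohashi, arXiv:1907.12257]. We show that at large momentum $p$ all three are present for every mass ratio, population ratio, scattering length and temperature, and we derive the asymptotically exact line shape of the molecular peak. Its height scales as $p^{-9/2}$, and its shape is a half-order integral of the projected Bose momentum distribution. All bosons contribute, whether paired or not. At the Bose-Einstein condensation temperature this shape is bounded, with an edge governed by the anomalous dimension. A sharp line requires a condensate. For strong coupling and excess bosons, we also give the SW in closed form at momenta of order the Fermi momentum, with an explicit condition for three maxima.

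## I. Introduction

A heteronuclear Feshbach resonance can tune a mixture of Bose and Fermi atoms from a weakly interacting gas to a gas of fermionic molecules [1]. Spectroscopy has begun to resolve the few-body correlations in this system [2]. A basic quantity for such experiments is the single-particle spectral weight (SW).

Using an improved $T$-matrix approximation (iTMA), Kharga *et al.* [3] found three peaks in the Fermi SW: an atomic peak (A), a downward peak (B), and a peak (C) along the molecular dispersion. Manabe, Inotani and Ohashi [4] showed numerically that this structure tolerates moderate mass and population imbalance, while one or both satellites fade at larger imbalance. They attributed (C) to unpaired bosons, and it is absent from their spectra in the molecular phase. Related work at zero temperature [5] and in two dimensions [6] also rests on $T$-matrix approximations.

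These approximations have no small parameter near resonance, so it is unclear which features belong to the model itself. Exact information is available at large momentum from the operator product expansion (OPE). It gives the width of (A) and the surrounding continuum [7], as well as the weight of (B) [8,9]. It fails at (C), where successive orders become more and more singular.

In this paper we sum these singular terms. The main result is the line shape in Eq. (10), which holds to all orders in the interaction. It shows that the three-peak structure persists at every imbalance, and that (C) exists even when no boson is unpaired.

Several ideas come from earlier work. The mechanism behind (C) is the nuclear pickup reaction of Chew and Goldberger [10]. The scaling variable is that of the impulse approximation [11], whose relation to the OPE was clarified for Bragg spectra in Ref. [12]. The two diagrams that dominate at large momentum were identified in imaginary time, for a Fermi gas, in Ref. [13]. The Doppler shape of (B) is known from nuclear physics [14] and cold-atom modeling [15], and we include it only to complete the spectrum. The new results are the real-frequency form of (C), its error estimate, and their consequences.

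Section II states the factorization on which the results rest. Sections III and IV treat large momenta, Sec. V treats strong coupling, and Sec. VI gives examples. The factorization is derived in the Appendix. We use $\hbar=k_{\rm B}=1$ and unit volume.

## II. Formulation

Let $b$ and $f$ be the Bose and Fermi fields. The Hamiltonian is

$$
H=\int d^3r\left[-b^\dagger\frac{\nabla^2}{2m_{\rm B}}b-f^\dagger\frac{\nabla^2}{2m_{\rm F}}f+g\,b^\dagger f^\dagger fb\right],\qquad
\frac1g=\frac{m_r}{2\pi a}-\sum_{\bf k}\frac{2m_r}{k^2}. \tag{1}
$$

Here $a$ is the Bose-Fermi scattering length, and

$$
M=m_{\rm B}+m_{\rm F},\quad \alpha=\frac{m_{\rm B}}M,\quad \beta=\frac{m_{\rm F}}M,\quad m_r=\alpha\beta M,\quad \varepsilon_p=\frac{p^2}{2m_{\rm F}} .
$$

The three-body parameter is arbitrary. A Bose-Bose repulsion whose scattering length is of order the interaction range $r_0$ may be added.

We consider any homogeneous, isotropic, stationary state with particle numbers $N_{\rm B},N_{\rm F}>0$. It may be condensed. It may also be metastable, provided it outlives the time needed to resolve the spectrum.

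Let $k_0$ be the largest of $k_{\rm tot}=[3\pi^2(N_{\rm B}+N_{\rm F})]^{1/3}$, $\sqrt{MT}$ and $1/|a|$. As in the OPE, we assume that a local operator of scaling dimension $D$ has expectation value $O(k_0^D)$. The expansion parameter is

$$
\lambda=\frac{k_0}{\alpha\beta p}\ll1,\qquad pr_0\ll 1. \tag{2}
$$

Error terms refer to $p\to\infty$ at fixed state and masses, and omit logarithms. Frequencies are not measured from the chemical potential.

Introduce the pair field $\Delta=gfb$ and the operator $O=b^\dagger\Delta$. Taking $[f_{\bf p},H]=\varepsilon_pf_{\bf p}+O_{\bf p}$ between energy eigenstates gives the exact identity

$$
(\omega-\varepsilon_p)^2A_{\rm F}({\bf p},\omega)=S^+({\bf p},\omega)+S^-({\bf p},\omega), \tag{3}
$$

where $A_{\rm F}$ is the Fermi SW and

$$
S^{+}=\int\frac{dt}{2\pi}e^{i\omega t}\langle O_{\bf p}(t)O^\dagger_{\bf p}\rangle,\qquad
S^{-}=\int\frac{dt}{2\pi}e^{i\omega t}\langle O^\dagger_{\bf p}O_{\bf p}(t)\rangle . \tag{4}
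$$

These describe the addition and the removal of a fermion.

The vacuum scattering matrix, at energy $E$ in the center-of-mass frame, is

$$
\mathcal T(E)=\frac{2\pi/m_r}{a^{-1}-\sqrt{-2m_rE-i0}} . \tag{5}
$$

With $E_b=1/(2m_ra^2)$, its spectral function $\rho=-{\rm Im}\,\mathcal T/\pi$ is

$$
\rho(E)=\frac{2}{m_r}\frac{\sqrt{2m_rE}}{a^{-2}+2m_rE}\,\theta(E)+\theta(a)\frac{2\pi}{m_r^2a}\,\delta(E+E_b). \tag{6}
$$

Let $R_{\rm B}({\bf k},\nu)$ be the exact spectrum for removing a boson with momentum ${\bf k}$ and energy $\nu$. Let $R_\Delta({\bf K},\nu)$ be the same quantity for $\Delta$. Their frequency integrals are the Bose momentum distribution $n_{\rm B}(k)$ and a pair distribution $c(K)/(2m_r)^2$. The sum $\mathcal C=\sum_{\bf K}c(K)$ is the contact.

The large momentum in $O$ can be carried by either factor. In the window $|\omega-p^2/2M|\lesssim pk_0/M$ it is carried by $\Delta$, and

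$$
S^+=\sum_{\bf k}\int d\nu\,R_{\rm B}({\bf k},\nu)\,\rho\!\left(\omega+\nu-\frac{({\bf p}+{\bf k})^2}{2M}\right)\left[1+O(\lambda^{3/2})\right]. \tag{7}
$$

In the window $|\omega+p^2/2m_{\rm B}|\lesssim pk_0/m_{\rm B}$ it is carried by $b^\dagger$, and

$$
S^-=\sum_{\bf K}\int d\nu\,R_\Delta({\bf K},\nu)\,\delta\!\left(\omega-\nu+\frac{({\bf K}-{\bf p})^2}{2m_{\rm B}}\right)\left[1+O(\lambda^{2})\right]. \tag{8}
$$

At singular points, the error estimates apply after averaging over a fixed small fraction of the window. They exclude the isolated momenta at which a weak Efimov-trimer line crosses the window.

## III. Single-particle excitations at arbitrary mass and population imbalance

Choose the $z$ axis along ${\bf p}$ and write

$$
\omega=\frac{p^2}{2M}+\frac{p}{M}\,y . \tag{9}
$$

The argument of $\rho$ in Eq. (7) becomes $E=p(y-k_z)/M+\nu-k^2/2M$. The last two terms are smaller than the first by $O(\lambda)$. Dropping them, we can integrate over $\nu$ and obtain $n_{\rm B}(k)$.

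Since $E\sim pk_0/M\gg E_b$, we expand Eq. (5) in $1/a$. For either sign of $a$,

$$
\rho(E)=\frac{2}{m_r}\frac{\theta(E)}{\sqrt{2m_rE}}+\frac{\pi}{m_r^2a}\,\delta(E)+\cdots .
$$

In Eq. (3) we have $\omega-\varepsilon_p=-\alpha\varepsilon_p[1+O(\lambda)]$. Combining these steps gives the molecular peak (C):

$$
\boxed{\;A_{\rm F}=\frac{4\sqrt2\,M\beta^{1/2}}{\alpha^{7/2}\,p^{9/2}}\left[\Phi(y)+\frac{\pi J(y)}{a\sqrt{2\alpha\beta p}}+O(\lambda)\right]\;} \tag{10}
$$

The two functions are

$$
J(y)=\sum_{\bf k}n_{\rm B}(k)\,\delta(y-k_z)=N_0\delta(y)+\frac1{4\pi^2}\int_{|y|}^\infty dk\,k\,n_{\rm B}(k), \tag{11}
$$

$$
\Phi(y)=\int_{-\infty}^y\frac{J(u)\,du}{\sqrt{y-u}}
=\frac{N_0\theta(y)}{\sqrt y}+\frac1{2\pi^2}\int_0^\infty dk\,k\,n_{\rm B}(k)\left[(y+k)_+^{1/2}-(y-k)_+^{1/2}\right]. \tag{12}
$$

Here $N_0$ is the number of condensed bosons and $x_+=\max(x,0)$. Expanding in $k/y$ would generate the increasingly singular terms of the OPE.

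The function $\Phi$ is positive. Using $\int J\,dy=N_{\rm B}$ and the tail $n_{\rm B}\to\mathcal C/k^4$, which gives $J\to\mathcal C/(8\pi^2y^2)$, we find

$$
\Phi\to\frac{\mathcal C}{16\pi|y|^{3/2}}\quad(y\to-\infty),\qquad
\Phi\to\frac{N_{\rm B}}{\sqrt y}\quad(y\to+\infty). \tag{13}
$$

So $\Phi$ has a peak. It lies at $y\ge0$, because $J$, and hence $\Phi$, is nondecreasing for $y<0$.

Equation (12) is an Abel transform and can be inverted:

$$
J(y)=\frac1\pi\frac{d}{dy}\int_{-\infty}^y\frac{\Phi(u)\,du}{\sqrt{y-u}},\qquad n_{\rm B}(k)=-\frac{4\pi^2}{k}J'(k). \tag{14}
$$

The molecular peak of the *fermions* therefore determines the full momentum distribution of the *bosons*.

For the downward peak (B), set $\omega=-p^2/2m_{\rm B}+py/m_{\rm B}$. Then $\omega-\varepsilon_p\simeq-p^2/2m_r$, and the same steps applied to Eq. (8) give

$$
A_{\rm F}\simeq\frac{m_{\rm B}}{4\pi^2p^5}\int_{|y|}^\infty dK\,K\,c(K). \tag{15}
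$$

Its total weight is $\mathcal C/p^4$, as required [8,9].

The rest of the spectrum follows from the leading OPE self-energy $N_{\rm B}\mathcal T(\omega-p^2/2M)$ [7]. The atomic peak (A) has weight tending to one and width $4\pi N_{\rm B}/(m_r\alpha p)$. Between (C) and (A),

$$
A_{\rm F}\simeq\frac{8m_rN_{\rm B}}{(\alpha p)^5\sqrt u\,(1-u)^2},\qquad u=\frac{\omega-\beta\varepsilon_p}{\alpha\varepsilon_p}\in(0,1). \tag{16}
$$

This joins the $y\to+\infty$ limit of Eq. (10) and has a minimum at $u=1/5$. At generic $\omega/\varepsilon_p<\beta$, the $N_{\rm B}$ term of the OPE is real. The contact term then leads, and $A_{\rm F}=O(p^{-6})$.

In order of increasing frequency, the SW thus scales as follows.

| Region | Below (B) | Peak (B) | Between | Peak (C) | Valley | Peak (A) |
|---|---|---|---|---|---|---|
| $\omega/\varepsilon_p$ | | $-\beta/\alpha$ | | $\beta$ | $\beta+\alpha/5$ | $1$ |
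| $A_{\rm F}$ | $O(p^{-6})$ | $p^{-5}$ | $O(p^{-6})$ | $p^{-9/2}$ | $p^{-5}$ | $p$ |

The peak coefficients are nonzero whenever $N_{\rm B}$ and $\mathcal C$ are. Hence **for every mass ratio, population ratio, scattering length and temperature, the SW has three separated peaks at sufficiently large momentum.**

This explains the fading seen in Ref. [4]. Population imbalance changes the amplitudes through $N_{\rm B}$ and $\mathcal C$, but does not remove a peak. Extreme mass imbalance raises the momentum $k_0/(\alpha\beta)$ beyond which our analysis guarantees separated peaks.

There is also a qualitative difference. The internal boson line of the iTMA is a free propagator. At large $p$, that approximation gives Eq. (10) with $n_{\rm B}(k)$ replaced by the ideal-gas occupation of the *unpaired* bosons. At $T=0$ in the molecular phase this occupation vanishes, and (C) is lost.

In the exact result, bound bosons contribute too. For $N_{\rm B}\le N_{\rm F}$, $0<k_{\rm tot}a\ll1$ and $T\ll E_b$, all bosons are bound, so $n_{\rm B}(k)=8\pi a^3N_{\rm B}/(1+k^2a^2)^2$. Then $J$ is a Lorentzian, and

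$$
J(y)=\frac{N_{\rm B}a/\pi}{1+a^2y^2},\qquad \Phi(y)=N_{\rm B}\,{\rm Re}\,(y+i/a)^{-1/2}. \tag{17}
$$

Writing $ay=\cot\vartheta$ gives $\Phi=N_{\rm B}\sqrt{a\sin\vartheta}\cos(\vartheta/2)$. The maximum is at $\vartheta=\pi/3$, that is, at $y=1/(\sqrt3a)$, with height $(3/4)^{3/4}N_{\rm B}\sqrt a$. Physically, the fast fermion picks a boson out of an existing molecule.

## IV. Molecular peak near the condensation temperature

Reference [4] interprets (C) at the condensation temperature $T_{\rm c}$ as a pole, obtained by placing all unpaired bosons at $k=0$. Equation (12) shows that the large-momentum line shape has no such pole.

At a continuous transition, $N_0=0$ and $n_{\rm B}(k)\simeq\mathcal A k^{\eta-2}$ at small $k$. For the three-dimensional XY class, $\eta\simeq0.038$ [16]. The bracket in Eq. (12) is at most $\sqrt{2k}$, so

$$
\Phi(y)\le\frac{1}{\sqrt2\,\pi^2}\int_0^\infty dk\,k^{3/2}n_{\rm B}(k)<\infty . \tag{18}
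$$

By dominated convergence, $\Phi$ is also continuous.

The transition appears instead in the slope. Insert $J'(u)\simeq-\mathcal A\,{\rm sgn}(u)|u|^{\eta-1}/4\pi^2$ into $\Phi'(y)=\int_{-\infty}^y J'(u)(y-u)^{-1/2}du$. The integrals converge for $0<\eta<1/2$ and give beta functions:

$$
\Phi'(y)\simeq\frac{\mathcal A}{4\pi^2}|y|^{\eta-1/2}\times
\begin{cases}
B(\tfrac12,\tfrac12-\eta), & y\to0^-,\\[2pt]
B(\eta,\tfrac12-\eta)-B(\eta,\tfrac12), & y\to0^+ .
\end{cases} \tag{19}
$$

The reflection formula for the gamma function reduces the ratio of the two amplitudes to

$$
\lim_{y\to0^+}\frac{\Phi'(y)}{\Phi'(-y)}=\frac{1-\cos\pi\eta}{\sin\pi\eta}=\tan\frac{\pi\eta}{2}\simeq0.06 . \tag{20}
$$

The critical peak therefore has a nearly one-sided edge of the form $|y|^{1/2+\eta}$. The exponent and the ratio (20) do not depend on the masses, populations or scattering length.

Below $T_{\rm c}$, $R_{\rm B}$ contains the term $N_0\delta_{{\bf k},0}\delta(\nu-\mu_{\rm B})$, which has no Doppler width. It is broadened only by collisions of the two fast atoms with the medium. Neglecting Bose-Bose collisions, the Appendix gives its contribution as

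$$
A_{\rm F}^{\rm cond}\simeq-\frac{N_0}{\pi\alpha^2\varepsilon_p^2}\,{\rm Im}\,\mathcal T\!\left(\omega+\mu_{\rm B}-\frac{p^2}{2M}+\frac{i\Gamma}{2}\right),\qquad
\Gamma=\frac{4\pi M(N_{\rm B}+N_{\rm F})}{m_r^2\,p}. \tag{21}
$$

For $a>0$, this contains an asymptotically sharp line at $\omega=p^2/2M-E_b-\mu_{\rm B}$, with weight $8\pi N_0/(a\alpha^4p^4)$. At unitarity it is an inverse-square-root edge. In both cases the amplitude is set by the exact condensate density and vanishes at $T_{\rm c}$.

## V. Single-particle properties in the strong-coupling regime

A second small parameter gives access to $p\sim k_{\rm tot}$. Take $k_{\rm tot}a\to0^+$, $N_{\rm B}>N_{\rm F}$ and $T\sim k_{\rm tot}^2/M$, away from atom-dimer resonances. To leading order, the system is an ideal gas of $N_{\rm F}$ molecules and $N_{\rm B}-N_{\rm F}$ bosons. Denote their fugacities by $z_{\rm M}$ and $z_{\rm B}$, and their occupations by $f_{\rm M}$ and $n$.

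Peak (A) lies at $\varepsilon_p$, a distance $E_b$ above the other two. For $pa\ll1$ and $|\omega+E_b|\ll E_b$, only the pole in Eq. (6) contributes. Then $\Delta$ equals $(2\pi/m_r^2a)^{1/2}$ times the molecule field, and $\omega-\varepsilon_p\simeq-E_b$. Wick's theorem in Eq. (4) gives the factor $n(1-f_{\rm M})+f_{\rm M}(1+n)$, so

$$
A_{\rm F}=8\pi a^3\sum_{\bf k}\left[n(k)+f_{\rm M}(|{\bf p}+{\bf k}|)\right]\delta\!\left(\omega+E_b+\frac{k^2}{2m_{\rm B}}-\frac{({\bf p}+{\bf k})^2}{2M}\right). \tag{22}
$$

This corresponds to the first line of Eq. (A2) of Ref. [4]. We evaluate it without the further approximations made there.

With ${\bf q}=\beta{\bf k}-\alpha{\bf p}$, one has

$$
\frac{({\bf p}+{\bf k})^2}{2M}-\frac{k^2}{2m_{\rm B}}=\varepsilon_p-\frac{q^2}{2m_r},\qquad
{\bf k}=\frac{{\bf q}+\alpha{\bf p}}\beta,\qquad {\bf p}+{\bf k}=\frac{{\bf q}+{\bf p}}{\beta}.
$$

The delta function fixes $q^2=2m_r(\varepsilon_p-E_b-\omega)$, and the angular integrals are elementary. Put $x=q/(\beta\sqrt{2MT})$ and $P=p/(\beta\sqrt{2MT})$. For $T\ge T_{\rm c}$,

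$$
A_{\rm F}=\frac{2a^3m_{\rm B}MT}{\pi p}L(x),\qquad
L(x)=\ln\frac{1-z_{\rm B}e^{-(x+\alpha P)^2/\alpha}}{1-z_{\rm B}e^{-(x-\alpha P)^2/\alpha}}
+\ln\frac{1+z_{\rm M}e^{-(x-P)^2}}{1+z_{\rm M}e^{-(x+P)^2}} . \tag{23}
$$

At $T_{\rm c}$, where $z_{\rm B}=1$, the first term diverges logarithmically at $x=\alpha P$, that is, at $\omega=p^2/2M-E_b$. Peak (C) thus exists at every $p>0$ in this regime, as a logarithm rather than a pole. Residual interactions round it at finite $k_{\rm tot}a$. A logarithm of similar origin is known for electrons coupled to critical fluctuations [17].

To see when (B) is a separate maximum, compare $x=P$ with $x_1=P-\beta P/(1+\sqrt\alpha)$. The point $x_1$ lies between $\alpha P$ and $P$, and

$$
(x_1-P)^2=\frac{(x_1-\alpha P)^2}{\alpha}=w,\qquad w=\frac{p^2}{2T(\sqrt M+\sqrt{m_{\rm B}})^2}.
$$

The first term of $L$ is nonnegative, and at $x_1$ it is at most $-\ln(1-e^{-w})$. Since also $(x_1+P)^2<4P^2$,

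$$
L(P)-L(x_1)\ge\ln\frac{(1+z_{\rm M})(1-e^{-w})}{1+z_{\rm M}e^{-w}} . \tag{24}
$$

The right side is positive if $w>\ln(2+1/z_{\rm M})$. Because $L\to0$ as $x\to\infty$, there is then a maximum at some $x>x_1$, separated from (C) by a minimum.

The number equations give $N_{\rm B}-N_{\rm F}=\zeta(3/2)(m_{\rm B}T_{\rm c}/2\pi)^{3/2}$ and $N_{\rm F}\le z_{\rm M}(MT_{\rm c}/2\pi)^{3/2}$. Hence the SW at $T_{\rm c}$ has at least three maxima whenever $p>p_*$, where

$$
p_*^2=4\pi\left(1+\alpha^{-1/2}\right)^2\left[\frac{N_{\rm B}-N_{\rm F}}{\zeta(3/2)}\right]^{2/3}
\ln\left[2+\frac{N_{\rm B}-N_{\rm F}}{\zeta(3/2)\,\alpha^{3/2}N_{\rm F}}\right]. \tag{25}
$$

In units of $k_{\rm tot}$, this sufficient momentum grows only as $[\ln(N_{\rm B}/N_{\rm F})]^{1/2}$ at large population imbalance. It remains finite for arbitrarily heavy bosons.

## VI. Examples: $^{87}$Rb-$^{40}$K and $^{23}$Na-$^{40}$K mixtures

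Inserting the mass numbers gives the following values. Large-momentum positions are in units of $\varepsilon_p$. The last column is for strong coupling with $N_{\rm B}=2N_{\rm F}$.

| Mixture | (B) | (C) | Valley | $4\sqrt2\,\beta^{1/2}\alpha^{-7/2}$ | $p_*/k_{\rm tot}$ |
|---|---|---|---|---|---|
| $^{87}$Rb-$^{40}$K | $-0.460$ | $0.315$ | $0.452$ | $11.9$ | $1.26$ |
| $^{23}$Na-$^{40}$K | $-1.739$ | $0.635$ | $0.708$ | $153$ | $1.76$ |

The valley lies at $y=\alpha p/(10\beta)$. A molecular peak of width $\delta y$ is therefore well separated from (A) when $p\gg4.6\,\delta y$ in Rb-K, and when $p\gg17\,\delta y$ in Na-K.

At large momentum, (B) is occupied and appears in photoemission. Peak (C) is empty and calls for injection spectroscopy. The required combination of Raman acceleration and radio-frequency spectroscopy has been demonstrated for impurities in a Fermi gas [18].

Reference [4] raised the concern that averaging over a trap would smear the peaks. At large momentum it does not. Trap potentials shift the local energies by $O(k_0^2/m_r)$, which is small compared with the Doppler widths. Moreover, Eqs. (10) and (15) are linear in $n_{\rm B}$ and $c$, with centers that do not depend on density. In the local-density approximation they therefore hold for the whole cloud, with $n_{\rm B}$ and $c$ replaced by their probe-weighted averages.

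## VII. Summary

We have derived the asymptotically exact molecular line shape in the Fermi SW of a resonant Bose-Fermi mixture. Together with the other two branches, it establishes a three-peak structure at large momentum for every imbalance, coupling and temperature. The molecular peak measures the momentum distribution of all bosons and survives in the molecular phase, where the iTMA loses it. It has a universal edge at $T_{\rm c}$ and acquires a sharp component only with a condensate. At strong coupling, Eq. (25) guarantees three maxima down to momenta of order $k_{\rm tot}$.

The derivation is a controlled scale-separation argument with the same standing as the OPE, rather than a mathematical construction of the many-body state. The region where $p\sim k_{\rm tot}$ and $k_{\rm tot}|a|\gtrsim1$ has no small parameter, and our results do not cover it.

## Appendix: Derivation of Eqs. (7), (8) and (21)

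We use the expansion by momentum regions [19], omitting mass factors in estimates. The atomic fields have scaling dimension $3/2$, and $\Delta$ has dimension $2$. Three-atom operators have dimension with real part at least $5/2$, with equality in an Efimov channel [7,20]. The Efimov effect makes coefficients log-periodic in $p$ but does not change their powers.

**Regions.** Consider a final state in $S^+$. The atoms whose momenta are of order $p$ carry total momentum close to ${\bf p}$. If their total mass is $M_*$, their kinetic energy is $p^2/2M_*$ plus the energy of relative motion.

Relative momenta of order $p$ give contributions that vary on the scale $\varepsilon_p$ and are described by the ordinary OPE. A threshold inside the window of Eq. (7) requires $M_*=M$ and small relative momenta. These atoms then share the velocity ${\bf v}={\bf p}/M$.

We accordingly keep *slow* modes with momenta near zero and *fast* modes with momenta near $m_{\rm B}{\bf v}$ or $m_{\rm F}{\bf v}$. All other modes are integrated out. The window corresponds to a time $\tau\sim1/(pk_0)$ and to a relative momentum $Q\sim\sqrt{pk_0}$ of the fast atoms.

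**Leading order.** By Galilean invariance, the fast atoms interact with each other exactly as in Eq. (1). The slow atoms do so as well. Thus

$$
H_{\rm eff}=H_{\rm fast}+H_{\rm slow}+\sum_jc_j\int d^3r\,X_j^{\rm fast}Y_j^{\rm slow},\qquad
O^\dagger=\Delta^\dagger_{\rm fast}b_{\rm slow}+\cdots . \tag{A1}
$$

The fast modes are initially empty. The high-momentum tail of the initial state is virtual and enters the matching coefficients. Without the mixed terms, the correlator factorizes:

$$
\langle O({\bf r},t)O^\dagger(0)\rangle=\langle b^\dagger({\bf r},t)\,b(0)\rangle\,\langle\Delta({\bf r},t)\Delta^\dagger(0)\rangle_{\rm vac}. \tag{A2}
$$

Its Fourier transform is Eq. (7), which is of size $N_{\rm B}/Q$. For an initial state containing one boson of any momentum, Eq. (A2) is exact. This fixes the coefficient in Eq. (A1) to one and shows that no correction involves only a single boson of the medium.

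**Corrections.** There are three types.

(a) *Interactions between the sectors.* Momentum conservation fixes the total mass of the fast atoms. Both $X_j$ and $Y_j$ therefore conserve mass and have dimensions $D_X,D_Y\ge3$. Dimensional analysis gives $c_j\sim p^{5-D_X-D_Y}$. Since $\int d^3r\,X\sim Q^{D_X-3}$ and $Y\sim k_0^{D_Y}$, one insertion has relative size

$$
p^{5-D_X-D_Y}\,Q^{D_X-3}\,k_0^{D_Y}\,\tau\sim\lambda^{(D_X-3)/2+D_Y-1}\le\lambda^2 . \tag{A3}
$$

Short-distance singularities of these insertions renormalize the operators listed here and produce logarithms. A Bose-Bose repulsion has $c_j\sim r_0\ll1/p$ and obeys the same bound.

(b) *Further terms in $O^\dagger$.* Any such term annihilates at least two slow atoms. By mass conservation it also creates at least one. The lowest is $\Delta^\dagger_{\rm fast}(f^\dagger\Delta)_{\rm slow}$, whose slow factor has dimension $7/2$ instead of $3/2$. Its relative size is $\lambda^2$.

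(c) *Local OPE terms.* The identity and purely fermionic operators do not contribute, since $O^\dagger$ annihilates states without bosons. One-boson operators are already included exactly. The lowest remaining operator is the contact, of dimension 4. It adds $O(\mathcal C/p^2)$ to $S^+$, a relative correction $\lambda^{3/2}$.

Type (c) is the largest, which gives the error in Eq. (7).

**Three-body check.** Take one molecule at rest, with wave function $\varphi(k)=\sqrt{8\pi/a}/(k^2+a^{-2})$. Then $S^+$ follows from the three-body exchange series, whose first term is Eq. (7). Up to a sign, the next term is

$$
\frac1\pi{\rm Im}\sum_{{\bf k},{\bf k}'}
\frac{\varphi(k)\,\mathcal T(E_{\bf k})\,\mathcal T(E_{{\bf k}'})\,\varphi(k')}{\omega-E_b-\frac{k^2+k'^2}{2m_{\rm F}}-\frac{({\bf p}+{\bf k}+{\bf k}')^2}{2m_{\rm B}}+i0},
$$

where $E_{\bf k}=\omega-E_b-k^2/2m_{\rm F}-({\bf p}+{\bf k})^2/2M$. The denominator is of order $p^2$, apart from integrable singularities. In each sum over $\varphi\mathcal T$, the range $k\sim p$ contributes $O(\mathcal C^{1/2})$, and the range $k\sim k_0$ contributes a fraction $\lambda^{1/2}$ of this. The part with both momenta large is thus $O(\mathcal C/p^2)$, as in (c). The mixed part has relative size $\lambda^2$, as in (b).

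**Removal spectrum.** For Eq. (8), the fast sector is one boson with velocity $-{\bf p}/m_{\rm B}$, and $O=b^\dagger_{\rm fast}\Delta_{\rm slow}$. The factorized correlator is exact for any two-atom initial state. Estimate (a) is unchanged. Corrections (b) and (c) now require three initial atoms. The slow factor in (b) has dimension at least 4 instead of 2. The local term is $O(k_0^5/p^3)$, compared with the leading $\mathcal C/(pk_0)$. All three corrections are $O(\lambda^2)$.

**Condensate line.** With a condensate, the slow factor in Eq. (A2) does not decay. The correction (A3) grows with time, so its uniform part must be kept to all orders.

The leading mixed terms multiply the numbers of fast fermions and fast bosons, each equal to one. Their coefficient is the forward amplitude at relative momentum $m_rv$, which by Eq. (5) tends to $-2\pi i/(m_r^2v)$. The fast fermion scatters from $N_{\rm B}$ bosons, and the fast boson from $N_{\rm F}$ fermions. The pair energy therefore acquires the constant

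$$
-\frac{2\pi i\,(N_{\rm B}+N_{\rm F})}{m_r^2v}=-\frac{i\Gamma}2 .
$$

Higher operators and density correlations change this rate by further powers of $\lambda$. Inserting it in the condensate part of Eq. (7) gives Eq. (21).
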